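\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\dv}{div}

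\begin{document}

\title[Hyperelliptic involutions and boundary components]{Hyperelliptic involutions and boundary components of varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve of genus at least two has at most one hyperelliptic involution.
We prove that a complex variety of general type of dimension $n$, whatever its volume, has at most $N(n)$ birational involutions whose quotient is not of general type.
We also prove that a log canonical pair of general type, with coefficients in a fixed DCC set, remains of general type when all but boundedly many suitably chosen boundary components are deleted.
\end{abstract}

\maketitle

\section{Introduction}

A variety of general type has a finite group of birational automorphisms, and one would like to know which subgroups have a quotient that is no longer of general type.
For curves this is governed by the Castelnuovo--Severi inequality (see \cite{accola}).
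If two distinct involutions of a curve of genus $g$ have quotients of genera $g_1$ and $g_2$, then $g\leq 2g_1+2g_2+1$.
So the hyperelliptic involution is unique, and for $g\geq 6$ at most one involution has a quotient of genus $0$ or $1$.
By Hurwitz's bound, the number of such involutions on any curve of general type is then at most an absolute constant.

In this paper we settle the corresponding question in arbitrary dimension: is the number of involutions with quotient not of general type bounded in terms of the dimension alone?
For a variety $X$, we write $\vol(X)$ for the volume of the canonical divisor of a smooth projective model.
Thus $X$ is of general type when $\vol(X)>0$.
The following results are \cite[Theorem 1.1]{hmx_aut} and \cite[Theorem 1.3]{hmx_acc}.

\begin{thm*}[Hacon--M\textsuperscript{c}Kernan--Xu]
Fix a positive integer $n$ and a set $I\subset[0,1]$ satisfying the descending chain condition (DCC).
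\begin{enumerate}
\item There is a constant $c$ such that $|\Bir(X)|\leq c\cdot\vol(X)$ for every variety $X$ of general type of dimension $n$.
\item There is a positive integer $m$ such that $\big|\lfloor m(K_X+\Delta)\rfloor\big|$ defines a birational map for every projective log canonical pair $(X,\Delta)$ of dimension $n$ with coefficients in $I$ and $K_X+\Delta$ big.
\end{enumerate}
\end{thm*}

Part (1), due to Xiao for surfaces \cite{xiao}, bounds the number of involutions linearly in the volume.
As far as we know, no bound independent of the volume was available for our question in any dimension $n\geq 2$.
We prove more: with boundedly many exceptions, the obvious inequality $\vol(X/H)\leq\vol(X)/|H|$ is nearly an equality.

\begin{thm}\label{main}
Fix positive integers $n,h$ and a real number $\varepsilon>0$. There is an integer $N$ with the following property.
Let $X$ be a variety of general type of dimension $n$, and let $H_1,\dots,H_r\subset\Bir(X)$ be subgroups of order at most $h$ with $H_i\cap H_j=\{1\}$ for $i\neq j$.
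Then
$$
\vol(X/H_j)\ \geq\ (1-\varepsilon)\,\frac{\vol(X)}{|H_j|}
$$
for all but at most $N$ indices $j$.
\end{thm}

\begin{cor}\label{involutions}
For every $n$ there is an integer $N$ such that a variety $X$ of general type of dimension $n$ has at most $N$ birational involutions whose quotient is not of general type.
The centralizer of each of them has index at most $N$ in $\Bir(X)$.
\end{cor}

Our bound in Theorem~\ref{main} depends on $h$, and we have not been able to remove this dependence.
It disappears if one counts conjugacy classes.

\begin{thm}\label{classes}
For every $n$ there is an integer $N$ with the following property.
If $X$ is a variety of general type of dimension $n$, then the subgroups $H\subset \Bir(X)$ of prime order such that $X/H$ is not of general type form at most $N$ conjugacy classes.
\end{thm}

Behind these results lies a question about pairs.
If $K_X+\Delta$ is big, how much of $\Delta$ is needed to make it so?
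By \cite{hmx_acc}, all coefficients can be lowered by a small uniform amount.
On a curve one can also delete components: three points of a reduced boundary always suffice.
In higher dimension the components may be rigid, mutually disjoint and arbitrarily numerous.
Nevertheless, boundedly many of them are enough.

\begin{thm}\label{boundary}
Fix a positive integer $n$ and a DCC set $I\subset[0,1]$. There is an integer $N$ with the following property.
Let $\big(X,\Delta=\sum\delta_iD_i\big)$ be a projective $\Q$-factorial log canonical pair of dimension $n$, with the $D_i$ distinct prime divisors and $\delta_i\in I$.
If $K_X+\Delta$ is big, then there is a set $J$ of at most $N$ indices such that $K_X+\sum_{i\in J}\delta_iD_i$ is big.
\end{thm}

The next statement extends the fact that there are finitely many minimal hyperbolic signatures on $\p^1$.

\begin{cor}\label{signatures}
For every $n$ there is an integer $N$ with the following property.
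Let $\sum D_i$ be a simple normal crossing divisor on a smooth projective $n$-fold $X$.
Suppose that $K_X+\sum(1-\frac1{e_i})D_i$ is big, where $e_i\in\{2,3,\dots,\infty\}$.
Then there are positive integers $e_i'\leq\min\{e_i,N\}$, at most $N$ of them different from $1$, such that $K_X+\sum(1-\frac1{e'_i})D_i$ is big.
\end{cor}

The bounds must grow with $n$, and the main hypotheses cannot be dropped.

\begin{exmp}
A product of $n$ hyperelliptic curves has at least $n$ involutions with uniruled quotient, however large its volume.
In the $n$-th power of the pair $(\p^1,\{0,1,\infty\})$, none of the $3n$ boundary components can be deleted.

For $r\geq3$, the curve $y^2=x^{2r}-1$ has at least $2r$ groups of automorphisms of order $4$ containing the hyperelliptic involution. All of them have rational quotient.
So Theorem~\ref{main} needs a condition on the intersections.

If $D$ is the boundary of a smooth projective toric surface $X$, then $K_X+D\sim0$, and deleting any component destroys pseudo-effectivity.
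So ``big'' cannot be replaced with ``pseudo-effective'' in Theorem~\ref{boundary}.
Finally, $r\geq3$ points on $\p^1$ with coefficient $2/(r-1)$ show that the theorem fails for $I=[0,1]$.
\end{exmp}

A pluricanonical form descends to a quotient, or has no pole along a given boundary component, when it satisfies vanishing conditions along finitely many divisorial valuations.
Some of these conditions can be met by multiplying with a fixed section.
We show that the remaining ones, taken all together, cost at most a constant times the volume.
For divisors that are not contracted by a free linear system of bounded degree, this follows from Kawamata--Viehweg vanishing, in the spirit of the estimate for the degree of the boundary in \cite{hmx_aut}.
The main task is to find one such system that contracts none of the relevant valuations, although neither their number nor the volume is bounded.

We obtain it by differentiating repeatedly, which is a logarithmic variant of the iterated Nash blowup along a valuation studied by Hironaka \cite{hironaka}.
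If the process stalls, then the generic arc of the valuation moves in a large disc, and this rules out a pole.
The comparison between deformations of arcs and discrepancies comes from de Fernex and Docampo \cite{dfd}; see \cite{embedded_nash} for pairs.
We also use a form of the subadditivity theorem of Demailly, Ein and Lazarsfeld, and their way of deriving Fujita approximation from it \cite{del}.

Section~\ref{forms} introduces the degree of a space of rational functions and records two consequences of vanishing.
In section~\ref{duality} we construct a projection to $\p^n$ whose ramification is controlled by a function of bounded degree.
The linear system is built in section~\ref{extraction}.
In section~\ref{removing} we estimate the loss of volume, and deduce Theorem~\ref{boundary} and Corollary~\ref{signatures}.
The results on quotients are proved in section~\ref{quotients}.

All varieties are defined over $\C$.
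Our references for singularities of pairs and for volumes are \cite{kollar_mori} and \cite{lazarsfeld}.
We write $A\preceq B$ if $B-A$ is $\Q$-linearly equivalent to an effective $\Q$-divisor, and we abbreviate ``simple normal crossing'' to snc.


\section{Logarithmic forms and degrees of rational functions}\label{forms}

Here we set up the notation for sections~\ref{duality} and~\ref{extraction}.

\begin{say}[Setting]\label{setting}
Let $Y$ be a smooth projective variety of dimension $n$ with function field $\K$.
Let $D$ be a reduced snc divisor on $Y$, and put $\Lambda=K_Y+D$.
We fix a positive integer $m$ such that $|m\Lambda|$ defines a generically finite map.
A quantity is called \emph{bounded} if it is bounded in terms of $n$ and $m$.

A \emph{model} is a birational morphism $\mu:Y'\to Y$ from a smooth projective variety such that the union $D'$ of $\mu^{-1}(D)$ and the exceptional locus is an snc divisor.
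We put $\Lambda'=K_{Y'}+D'$.
The divisor $\Lambda'-\mu^*\Lambda$ is effective and exceptional.
A nef divisor keeps its name when pulled back to a higher model.
\end{say}

\begin{defn}
Let $W_k=H^0(Y,k\Lambda)$, viewed as a space of rational $k$-canonical forms. It does not change if $Y$ is replaced with a model.
For a prime divisor $E$ over $Y$ and a nonzero rational $k$-canonical form $\tau$, set
$$
a_E(\tau)=\ord_E(\tau)+k .
$$
So $\tau$ has a pole along $E$ exactly when $a_E(\tau)<k$.

Let $\cO_E\subset\K$ be the valuation ring of $E$. Let $t$ be a uniformizer, and let $y_2,\dots,y_n\in\cO_E$ lift a transcendence basis of $\C(E)$.
The free $\cO_E$-module with basis $dt/t,dy_2,\dots,dy_n$ is independent of these choices, and we denote it by $\Omega^{\log}_E$.
A $\C$-derivation of $\K$ is \emph{logarithmic along $E$} if its pairing with $\Omega^{\log}_E$ takes values in $\cO_E$.
\end{defn}

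\begin{defn}
A $\C$-subspace $V\subset\K$ has \emph{degree at most $k$} if $\tau V\subset W_l$ for some $l\leq k$ and some nonzero $\tau\in W_l$.
\end{defn}

For instance, if $Z$ is an effective divisor on a model and $|k\Lambda'-Z|\neq\emptyset$, then $H^0(Y',\cO(Z))$ has degree at most $k$.

\begin{lemma}\label{operations}
Let $V,V'\subset\K$ have degree at most $k$.
\begin{enumerate}
\item The space $\C+V+V'+VV'$ has degree at most $2k$.
\item If $0\neq g\in V$, then $\C g^{-1}$ has degree at most $k$.
\item Let $J$ be the $\C$-span of the forms $dg_1\wedge\dots\wedge dg_n$ with $g_i\in V$. If $0\neq\beta\in J$, then $J/\beta$ has degree at most $(n+1)k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are clear. For (3), write $g_i=\tau_i/\tau_0$ with $\tau_i\in W_l$. In a local trivialization of $\cO(l\Lambda)$,
\begin{equation}\label{jacobian}
\tau_0^{n+1}\,dg_1\wedge\dots\wedge dg_n=\sum_{i=0}^n(-1)^i\tau_i\,d\tau_0\wedge\dots\wedge\widehat{d\tau_i}\wedge\dots\wedge d\tau_n .
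\end{equation}
This is a regular section of $K_Y+(n+1)l\Lambda$, so it belongs to $W_{(n+1)l+1}$.
\end{proof}

\begin{lemma}\label{vanishing}
Let $X$ be a smooth projective $n$-fold, and $M$ a big and base point free divisor on $X$.
\begin{enumerate}
\item Let $\pi:X\to\p^n$ be a morphism with $\pi^*\cO(1)\cong\cO(M)$, and $P$ a nef $\Q$-divisor whose fractional part has snc support.
Then $R^i\pi_*\omega_X(\lceil P\rceil)=0$ for $i>0$, and $\pi_*\omega_X\big(\lceil P\rceil+(n+1)M\big)$ is globally generated.
\item If $F\subset X$ is a smooth prime divisor and $M^{n-1}\cdot F>0$, then some member of $|K_X+F+nM|$ does not contain $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the relative and absolute Kawamata--Viehweg vanishing theorems, which show that the last sheaf is $0$-regular.
In (2), $n$ general sections of $M$ define a generically finite morphism $F\to\p^{n-1}$. Its ramification divisor belongs to $|K_F+nM|_F|$.
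The corresponding section lifts to $X$ because $H^1(X,K_X+nM)=0$.
\end{proof}


\section{Duality and a projection of bounded degree}\label{duality}

The goal of this section is Proposition~\ref{projection}.
The degree of the field extension given by our projection is not bounded. What is bounded is the degree, in the sense of section~\ref{forms}, of the functions involved.

\begin{say}[Projections]\label{charts}
Let $Y'$ be a model, and $\pi:Y'\to\p^n$ a generically finite morphism with ramification divisor $\Ram\sim K_{Y'}-\pi^*K_{\p^n}$.
A prime divisor is \emph{contracted} if its image is not a divisor.

Choose an affine chart with coordinate ring $S=\C[x_1,\dots,x_n]$, let $U\subset Y'$ be its preimage, and put $dx=dx_1\wedge\dots\wedge dx_n$.
The ring $R=H^0(U,\cO_U)$ is the integral closure of $S$ in $\K$.
A rational function lies in $R$ if and only if it has no pole along the noncontracted prime divisors of $U$.
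For a divisor $F$ on $Y'$ we set
$$
\Omega(F)=H^0\big(U,\cO(\Ram+F)\big)\subset\K,
$$
and we call $F$ \emph{acyclic} if $H^i\big(U,\cO(\Ram+F)\big)=0$ for $i>0$.
The divisors $\lceil P\rceil$ of Lemma~\ref{vanishing}(1) are acyclic, and $\Omega(\lceil P\rceil)$ is generated over $S$ by $H^0\big(Y',\cO(\Ram+\lceil P\rceil)\big)$.

Let $\mathbf e\in\K\otimes_{\C(x)}\K$ be the idempotent of the diagonal.
If $\iota,\iota':\K\to\overline\K$ are embeddings over $\C(x)$, then $(\iota\otimes\iota')(\mathbf e)$ equals $1$ for $\iota=\iota'$, and $0$ otherwise.
We identify $a\otimes b$ with the endomorphism $y\mapsto \Tr(ay)\,b$ of $\K$. Then $(1\otimes g)\mathbf e$ is multiplication by $g$.
\end{say}

When $\pi$ is birational, the last assertion of the next lemma gives the subadditivity theorem of \cite{del}.

\begin{lemma}\label{diagonal}
Let $F$ and $F'$ be acyclic, and let $g\in\Omega(F+F')$.
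Then $(1\otimes g)\mathbf e$ lies in the image of $\Omega(F)\otimes_S\Omega(F')$.
In particular, $\Omega(F+F')\subset\Omega(F)\cdot\Omega(F')$.
\end{lemma}

\begin{proof}
The complex $C=R\Gamma(U,\cO(-F))$ is perfect over the regular ring $S$.
By Grothendieck duality \cite{hartshorne},
$$
R\operatorname{Hom}_S(C,S)\cong R\Gamma\big(U,\cO(\Ram+F)\big)=\Omega(F),
$$
and over the generic point this is the duality given by the trace form.
Multiplication by $g$ maps $\cO(-F)$ to $\cO(\Ram+F')$ over $U$. Since $F'$ is acyclic, it defines an element of
$$
\operatorname{Hom}_{D(S)}\big(C,\Omega(F')\big)=H^0\big(\Omega(F)\otimes^{L}_S\Omega(F')\big)=\Omega(F)\otimes_S\Omega(F').
$$
Over the generic point this element is multiplication by $g$, that is, $(1\otimes g)\mathbf e$.
Its image under the product map $\K\otimes\K\to\K$ is $g$.
\end{proof}

\begin{lemma}\label{approximation}
Put $c_1=(n+1)m+2$. On some model there is a base point free divisor $M$ such that $|c_1\Lambda'-M|\neq\emptyset$ and $M^n\geq\frac12\vol(\Lambda)$.
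\end{lemma}

\begin{proof}
By Fujita's approximation theorem \cite[\S 11.4.A]{lazarsfeld}, there are an integer $q>0$ and a model on which the fixed part $\Phi$ of $|q\Lambda'|$ has snc support, $q\Lambda'-\Phi$ is base point free, and $P=\Lambda'-\frac1q\Phi$ satisfies $P^n\geq\frac12\vol(\Lambda)$.
We may assume that the moving part $M_0$ of $|m\Lambda'|$ is also base point free.
Let $\pi:Y'\to\p^n$ be given by $n+1$ general sections of $M_0$.
On a higher model $Y''$, the space $H^0\big(Y',\cO(\Ram+\lceil P\rceil)\big)\subset\K$ generates an invertible sheaf $\cO(M)$.
Since $\Ram\sim K_{Y'}+(n+1)M_0$ and $\lceil P\rceil\leq\Lambda'$, we have $|c_1\Lambda''-M|\neq\emptyset$.

It is enough to show that $M\geq P$ on $Y''$.
Let $G\subset Y''$ be a prime divisor, and choose a chart that meets its image.
For every $j\geq 1$ we have $\lceil (j+1)P\rceil\leq\lceil P\rceil+\lceil jP\rceil$. So repeated use of Lemma~\ref{diagonal} gives
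$$
H^0\big(Y',\cO(qP)\big)\subset\Omega(qP)\subset\Omega(\lceil P\rceil)^q .
$$
Every element on the right has order at least $-q\mult_GM$ along $G$.
As $qP$ is base point free, some element on the left has order exactly $-q\mult_GP$.
Hence $\mult_GM\geq\mult_GP$.
\end{proof}

\begin{prop}\label{projection}
There are a projection and a chart as in \ref{charts}, with $U$ meeting the birational transform of every component of $D$, a nonzero $s\in R$, and a subspace $V_0\subset R$ of bounded degree containing $1,x_1,\dots,x_n,s$, such that the following hold.
\begin{enumerate}
\item For every $k$ and every $\tau\in W_k$, the function $s^k\tau/(dx)^k$ lies in $R$.
\item There are $u_i\in R$ and $v_i\in V_0$ with $\mathbf e=\sum_i u_i\otimes(v_i/s^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $M$ from Lemma~\ref{approximation}, and let $\pi$ be given by $n+1$ general sections of $M$.
Choose a general hyperplane at infinity, and take its pullback as the divisor $M$.
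Put $Z=\Ram+D'\sim\Lambda'+(n+1)M$.

No noncontracted prime divisor $G$ is a fixed component of $|Z|$.
For $G\subset D'$ this follows from Lemma~\ref{vanishing}(2).
For $G\not\subset D'$ it follows from Lemma~\ref{vanishing}(1) with $P=0$, since $\pi$ is finite over the generic point of $\pi(G)$.
So, pulling $Z$ back to a higher model and subtracting the fixed part, we get an effective base point free divisor $M_1$ that agrees with $Z$ along all noncontracted divisors. Moreover
$$
M^{n-1}\cdot M_1\leq(M+M_1)^n\leq\big(1+(n+2)c_1\big)^n\vol(\Lambda)\leq 2\big(1+(n+2)c_1\big)^nM^n .
$$
By Siu's criterion \cite[Theorem 2.2.15]{lazarsfeld}, $c_2M-2M_1$ is big for a bounded integer $c_2$.
Thus there is a $\Q$-divisor $\Gamma\sim_\Q c_2M$ with $\Gamma\geq2M_1$.

Pass to a model on which $\Gamma$ has snc support. This does not affect multiplicities along noncontracted divisors.
By Lemma~\ref{vanishing}(1) with $P=c_2M-\Gamma$, there is a nonzero $s\in H^0\big(\cO(\Ram+c_2M-\lfloor\Gamma\rfloor)\big)$.
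For every noncontracted $G$,
\begin{equation}\label{order_s}
\ord_G(s)+c_2\mult_GM\ \geq\ \mult_G(2Z-\Ram)\ \geq\ \mult_G(\Ram+D').
\end{equation}
The Stein factorization of $\pi$ is normal and $M$ is a pullback from it. Hence $s\in H^0(\cO(c_2M))$.
Inequality \eqref{order_s} also gives (1), as well as $s\,\Omega(0)\subset R$.

Let $V_0$ be spanned by $1,x_1,\dots,x_n$ and $s\cdot H^0(\cO(\Ram))$. It contains $s$, and it has bounded degree by Lemma~\ref{operations}.
Lemma~\ref{diagonal} with $F=F'=0$ and $g=1$ gives $\mathbf e=\sum a_i\otimes b_i$ with $a_i,b_i\in\Omega(0)$.
Moving coefficients in $S$ to the first factor, we may assume that $b_i\in H^0(\cO(\Ram))$.
Since $(s\otimes s^{-1})\mathbf e=\mathbf e$, part (2) holds with $u_i=sa_i$ and $v_i=sb_i$.
\end{proof}


\section{Extraction of poles}\label{extraction}

In this section we fix the data given by Proposition~\ref{projection}.
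For a component $E$ of $D$ we have $R\subset\cO_E$. So, for $0\neq\tau\in W_k$,
\begin{equation}\label{basic}
a_E(\tau)\geq k\big(a_E(dx)-\ord_E(s)\big)\qquad\text{and}\qquad a_E(dx)\geq1 .
\end{equation}
We first show that a derivation which is not logarithmic along $E$, but behaves like a logarithmic one to high order on $V_0$, forces all poles along $E$ to be small.

\begin{lemma}\label{disc}
Let $b$ be a positive integer, $q=9b^2$, and $E$ a component of $D$ with $\ord_E(s)\leq b$.
Suppose that $\theta$ is a $\C$-derivation of $\K$, not logarithmic along $E$, such that
$$
\theta^j(V_0)\subset\cO_E\quad\text{and}\quad\theta^j(s)\in s\,\cO_E\qquad\text{for }0\leq j<q .
$$
Then $a_E(\tau)\geq k(1-\frac1b)$ for every $k$ and every nonzero $\tau\in W_k$.
\end{lemma}

\begin{proof}
Write $w=\ord_E$. For $g\in\K$, put $\hat g=\sum_{j<q}\theta^j(g)z^j/j!\in\K[z]$.
The map $g\mapsto\hat g$ is a ring homomorphism modulo $z^q$.
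\medskip

\noindent{\bf Step 1.} We lift the disc $x=\hat x(z)$ formally.

Let $\gamma:S\to\cO_E[z]$ send $x_i$ to $\hat x_i$.
Modulo $z$ it is the inclusion, so it extends to $\C(x)\to\K[[z]]$.
The embeddings $\iota_1=\mathrm{id},\iota_2,\dots,\iota_d$ of $\K$ in $\overline\K$ over $\C(x)$ lift uniquely to homomorphisms $\varphi_l:\K\to\overline\K[[z]]$ extending $\gamma$.
By uniqueness, $\varphi_1$ takes values in $\K[[z]]$, and $\varphi_1(g)\equiv\hat g$ modulo $z^q$.

Let $p_i=\widehat{v_i/s^2}$. The hypotheses give $p_i\in s^{-2}\cO_E[z]$.
Put $\lambda_l=\sum_i\varphi_l(u_i)p_i$.
Modulo $z^q$ this is the idempotent $(\varphi_l\otimes\varphi_1)(\mathbf e)$. So $\lambda_1\equiv1$, and $\lambda_l\equiv0$ for $l>1$.
Write
$$
\chi(T)=\prod_{l=1}^d(T-\lambda_l)=T^d+\chi_1T^{d-1}+\dots+\chi_d .
$$
For indeterminates $\xi_i$, the $j$-th coefficient of the characteristic polynomial of $\sum \xi_iu_i$ is a form of degree $j$ in the $\xi_i$ with coefficients in $S$, because the $u_i$ are integral over $S$.
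Applying $\gamma$ and setting $\xi_i=p_i$, we get
\begin{equation}\label{coefficients}
\chi_1+1\in z^qs^{-2}\cO_E[z],\qquad \chi_j\in z^{q(j-1)}s^{-2j}\cO_E[z]\quad(j\geq2).
\end{equation}
For the same reason, for each $g\in R$ the polynomial
$\Psi_g(T)=\sum_l\varphi_l(g)\prod_{l'\neq l}(T-\lambda_{l'})$
has coefficients in $\K[z]$.
\medskip

\noindent{\bf Step 2.} We show that the lift $\varphi_1$ converges.

Let $\widehat\K$ be the completion of $\K$ at $w$.
Let $\cA\subset\widehat\K[[z]]$ be the ring of series $\sum g_jz^j$ with $w(g_j)+\frac j{2b}\to\infty$. It carries the Gauss valuations
$$
\nu'\Big(\sum g_jz^j\Big)=\min_j\Big(w(g_j)+\frac j{2b}\Big),\qquad
\nu\Big(\sum g_jz^j\Big)=\min_j\Big(w(g_j)+\frac jb\Big),
$$
and it is complete for $\nu'$.
Since $w(s)\leq b$ and $q>8b^2$, \eqref{coefficients} shows that all coefficients of $\chi(T)-T^{d-1}(T-1)$ have $\nu'>0$.
By Hensel's lemma, $\chi$ has a root $\lambda\in\cA$ with $\nu'(\lambda-1)>0$, and $\chi'(\lambda)$ is a unit of $\cA$.
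The constant term of $\lambda$ is a nonzero root of $T^{d-1}(T-1)$, so it equals $1$.
This root is simple, and therefore $\lambda=\lambda_1$.
It follows that
$$
\varphi_1(g)=\Psi_g(\lambda_1)/\chi'(\lambda_1)\in\cA\qquad\text{for all }g\in R .
$$

Write $\varphi_1(s)=\sum s_jz^j$. This series is integral over $\gamma(S)\subset\cO_E[z]$, so $\nu'(\varphi_1(s))\geq0$.
For $j\geq q$ this gives $w(s_j)+\frac jb\geq\frac j{2b}\geq b$.
For $j<q$ we have $w(s_j)\geq w(s)$ by hypothesis.
Hence $\nu(\varphi_1(s))=w(s)$.
On the other hand, looking at constant terms, $\nu(\varphi_1(g))\leq w(g)$ for all $g\in R$.
Now write $\tau=g_\tau(dx)^k$. Since $s^kg_\tau\in R$, we conclude that
\begin{equation}\label{function_bound}
\nu(\varphi_1(g_\tau))\leq w(g_\tau).
\end{equation}

\noindent{\bf Step 3.} We pull $\tau$ back by $\varphi_1$.

Let $\K'$ be the subfield of the fraction field of $\cA$ generated by $\K(z)$ and $\varphi_1(\K)$. It is finite over $\K(z)$.
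On $\K(z)$ the valuation $b\nu$ is divisorial: $z$ is a uniformizer, and $t/z^b,y_2,\dots,y_n$ lift a transcendence basis of the residue field.
So on $\K'$ the valuation $\nu$ is a multiple of $\ord_G$ for a prime divisor $G$ on a smooth variety with function field $\K'$. The forms
$dz/z,\,dt/t,\,dy_2,\dots,dy_n$
are a basis of $\Omega_G^{\log}$.
We extend $\nu$ to differential forms and their tensor powers by taking the minimum over the coefficients in this basis. We extend $w$ in the same way, using $\Omega^{\log}_E$.
In particular $w(dx)=a_E(dx)$.

Sections of $\Omega^1_Y(\log D)$ pull back to elements of $\Omega_G^{\log}$. Hence $\nu(\varphi_1^*\tau)\geq0$.
Expand
$$
\varphi_1^*dx=d\hat x_1\wedge\dots\wedge d\hat x_n=\sum_jz^j\Big(\alpha_j+\frac{dz}z\wedge\beta_j\Big),
$$
where the $\alpha_j$ and $\beta_j$ are differential forms of $\K$.
The form $\beta_1$ is the contraction of $dx$ with $\theta$.
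As $\theta$ is not logarithmic, $w(\beta_1)\leq a_E(dx)-1$. So $\nu(\varphi_1^*dx)\leq a_E(dx)-1+\frac1b$.
Together with \eqref{function_bound}, this yields
$$
0\leq\nu(\varphi_1^*\tau)\leq w(g_\tau)+k\Big(a_E(dx)-1+\frac1b\Big)=a_E(\tau)-k\Big(1-\frac1b\Big),
$$
as required.
\end{proof}

\begin{prop}\label{extract}
Let $b$ be a positive integer. Let $\cE$ be the set of components $E$ of $D$ such that $\ord_E(s)\leq b$ and $a_E(\tau)<k(1-\frac1b)$ for some $k$ and some nonzero $\tau\in W_k$.
Then on some model there is a big and base point free divisor $M'$ such that
\begin{enumerate}
\item $M'\preceq c\Lambda'$, where $c$ depends only on $n$, $m$ and $b$, and
\item $(M')^{n-1}\cdot E>0$ for the birational transform of every $E\in\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
Starting from $V_0$, we construct spaces $V_0\subset V_1\subset\cdots$ contained in $\cO_E$ for all $E\in\cE$.
Given $V_l$, put
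$$
\cU_l=dV_l+\C\,\frac{ds}s\qquad\text{and}\qquad\cL_l(E)=\cO_E\cdot\cU_l\subset\Omega_E^{\log}.
$$
Each $\cL_l(E)$ is free of rank $n$.
Since $\cE$ is finite, $n$ general elements $\alpha_{l,1},\dots,\alpha_{l,n}$ of $\cU_l$ form a basis of $\cL_l(E)$ for all $E\in\cE$ at once.
Let $\theta_{l,1},\dots,\theta_{l,n}$ be the dual derivations, and set
$$
V_{l+1}=V_l+\sum_i\langle\theta_{l,i},\cU_l\rangle .
$$
This space is again contained in every $\cO_E$.
By Cramer's rule, $\langle\theta_{l,i},\alpha\rangle$ is a wedge product of $n$ elements of $\cU_l$ divided by $\alpha_{l,1}\wedge\dots\wedge\alpha_{l,n}$.
Such wedge products lie in $J+s^{-1}J$, where $J$ is associated to $V_l$ as in Lemma~\ref{operations}.
By that lemma, the degree of $V_l$ is bounded in terms of $n$, $m$ and $l$.

Let $q=9b^2$ and $V=V_{(b+1)q}$. Fix $E\in\cE$, and write $\cL_l=\cL_l(E)$.
By \eqref{basic} we have $a_E(dx)\leq b$. So $\cL_0$, which contains $dx_1,\dots,dx_n$, has colength at most $b$ in $\Omega_E^{\log}$.
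At most $b$ of the inclusions $\cL_l\subset\cL_{l+1}$ are therefore strict, and there is an index $l_0\leq bq$ with
$$
\cL_{l_0}=\cL_{l_0+1}=\dots=\cL_{l_0+q}.
$$

We claim that $\cL_{l_0}=\Omega_E^{\log}$.
If not, one of the derivations $\theta_{l_0,i}$ is not logarithmic along $E$. Call it $\theta$.
Let $A_l\subset\cO_E$ be the localization of the ring $\C[V_l]$ at the center of $E$.
By construction $\theta_{l,i}(A_l)\subset A_{l+1}$.
For $l_0\leq l<l_0+q$, the matrix $\big(\langle\theta_{l,i},\alpha_{l_0,j}\rangle\big)$ has entries in $V_{l+1}$. It is invertible over $\cO_E$, and hence over $A_{l+1}$.
So $\theta$ is an $A_{l+1}$-linear combination of the $\theta_{l,i}$, and $\theta(A_l)\subset A_{l+1}$.
We also have $\theta(s)/s\in V_{l_0+1}$. By induction on $j$,
$$
\theta^j(V_0)\subset A_{l_0+j}\quad\text{and}\quad\theta^j(s)\in sA_{l_0+j}\qquad\text{for }0\leq j\leq q .
$$
Lemma~\ref{disc} now contradicts the definition of $\cE$, and the claim follows.

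Thus $\Omega_E^{\log}\otimes\C(E)$ is spanned by $dV$ and one more element.
The image of $dV$ lies in the kernel of the residue map, which is the $(n-1)$-dimensional space $\Omega^1_{\C(E)/\C}$. So $dV$ spans this kernel.
In other words, the restrictions to $E$ of the functions in $V$ generate a field of transcendence degree $n-1$.

Let $M'$ be the moving part of the linear system defined by $V$, on a model where it is base point free.
It is big because $1,x_1,\dots,x_n\in V$.
The bound on the degree of $V$ gives (1), and we have just proved (2).
\end{proof}


\section{Removing divisors from the boundary}\label{removing}

We now prove the estimate from which all the results of the introduction follow.

\begin{thm}\label{estimate}
Fix positive integers $n,m,h$ and a real number $\varepsilon>0$. There is an integer $N$ with the following property.

Let $Y$ be a smooth projective $n$-fold, and $\Delta$ a $\Q$-divisor with snc support $D$ and coefficients in $[\frac1m,1]$.
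Put $L=K_Y+\Delta$, and assume that $\big|\lfloor mL\rfloor\big|$ defines a generically finite map.
Let $f:X\to Y$ be a finite surjective morphism from a normal variety, \'etale over $Y\setminus D$.
Let $B_1,\dots,B_r$ be $\Q$-divisors on $X$ such that
\begin{enumerate}
\item[$\bullet$] $0\leq B_j\leq f^*\Delta$ for every $j$, and
\item[$\bullet$] the coefficients of $B_1+\dots+B_r$ are at most $h$.
\end{enumerate}
Then $\vol(f^*L-B_j)\geq(1-\varepsilon)\vol(f^*L)$ for all but at most $N$ indices $j$.
\end{thm}

Note that $X$ has quotient singularities, so it is $\Q$-factorial.
The theorem is not a formal consequence of an inequality $\sum B_j\preceq cf^*L$. It matters that the $B_j$ are polar divisors of logarithmic forms.

\begin{exmp}
Let $X$ be the blowup of $\p^2$ at $r$ collinear points, with exceptional curves $E_1,\dots,E_r$. Let $H$ be the pullback of a line.
Then $\sum E_j\preceq H$, but none of the divisors $H-E_j$ is big.
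\end{exmp}

\begin{proof}[Proof of Theorem~\ref{estimate}]
The pair $(Y,D)$ is as in \ref{setting}. Let $s$ be given by Proposition~\ref{projection}.
Formula \eqref{jacobian}, applied to sections of $\lfloor mL\rfloor$, shows that $-K_Y\preceq(n+1)mL$.
Since $\Lambda\leq K_Y+m\Delta=mL-(m-1)K_Y$, we get
\begin{equation}\label{comparison}
\Lambda\preceq(n+2)m^2L\qquad\text{and}\qquad D=\Lambda-K_Y\preceq 2(n+2)m^2L .
\end{equation}
For a component $E$ of $D$, let $\delta_E$ be its coefficient in $\Delta$, and let $\sigma_E\geq 0$ be the infimum of $\mult_E\Gamma$ over all effective $\Gamma\sim_\Q L$.
A section $\tau$ of $kL$ is an element of $W_k$, and as a section of $kL$ it vanishes along $E$ to order $a_E(\tau)-k(1-\delta_E)$.
\medskip

\noindent{\bf Step 1.} We find a small divisor that accounts for the components outside $\cE$.

Since $s$ has bounded degree, \eqref{comparison} gives a bounded integer $c_3$ and an effective $\Gamma_0\sim_\Q c_3L$ with $\Gamma_0+\dv(s)\geq0$.
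Choose an integer $b>c_3$, depending only on $n,m,\varepsilon$, such that $\eta=c_3/b$ satisfies $(1-\eta)^n\geq1-\frac\varepsilon2$. Put
$$
\Theta=\frac1b\big(\Gamma_0+\dv(s)\big)\sim_\Q\eta L,\qquad \rho_E=(1-\eta)\sigma_E+\mult_E\Theta .
$$
Then $\rho_E\geq\sigma_E+\frac1b\ord_E(s)$.
Let $\cE$ be the set defined in Proposition~\ref{extract} for this $b$. We claim that
\begin{equation}\label{rho}
\rho_E\geq\delta_E\ \text{ if }E\notin\cE,\qquad\text{and}\qquad\rho_E\geq\tfrac1b\ \text{ if }E\in\cE .
\end{equation}
If $\ord_E(s)=0$, then \eqref{basic} shows that $E\notin\cE$ and $\sigma_E\geq\delta_E$.
If $\ord_E(s)>b$, then $\rho_E\geq1$.
Suppose that $1\leq\ord_E(s)\leq b$. Then $\rho_E\geq\sigma_E+\frac1b$, and for $E\notin\cE$ we have $\sigma_E\geq\delta_E-\frac1b$.
This proves \eqref{rho}.
\medskip

\noindent{\bf Step 2.} We bound the total number of conditions imposed by the divisors over $\cE$.

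For $k$ sufficiently divisible, let $T_k=H^0\big(X,k(1-\eta)f^*L\big)$.
Let $\cF$ be the set of prime divisors of $X$ lying over members of $\cE$.
For $F\in\cF$, let $T_k^F\subset T_k$ consist of the sections vanishing to order at least $hk$ along $F$. Choose a complement $C_k^F$ of $T_k^F$ in $T_k$.

Take $\mu:Y'\to Y$ and $M'$ from Proposition~\ref{extract}, and let $f':X'\to Y'$ be the normalization of $Y'$ in $\C(X)$.
We identify each $F\in\cF$ with its birational transform on $X'$.
Apply Lemma~\ref{vanishing}(2) on a resolution of $X'$ on which $F$ is smooth.
We obtain a member of $|K_{X'}+F+nf'^*M'|$ that does not contain $F$.
As $f'$ is \'etale outside $D'$, we have $K_{X'}+(f'^*D')_{\rm red}=f'^*\Lambda'$.
So there is a section
$$
\psi_F\in H^0\big(X',f'^*(\Lambda'+nM')\big)
$$
that does not vanish along $F$, but vanishes along all other members of $\cF$.

Consider the linear map
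$$
\bigoplus_{F\in\cF}C_k^F\longrightarrow H^0\Big(X',kf'^*\big((1-\eta)\mu^*L+h\Lambda'+hnM'\big)\Big),\qquad(\tau_F)\longmapsto\sum_F\tau_F\,\psi_F^{hk}.
$$
It is injective. Indeed, if $\tau_F\neq0$, then $\tau_F\psi_F^{hk}$ has order less than $hk$ along $F$, while all other terms have order at least $hk$.
By Proposition~\ref{extract}(1), the divisor $(1-\eta)\mu^*L+h\Lambda'+hnM'$ is $\preceq(1+h+hnc)\Lambda'$.
Using $\vol(\Lambda')=\vol(\Lambda)$ and \eqref{comparison}, we find a constant $c_4$, depending only on $n,m,h,\varepsilon$, such that
\begin{equation}\label{total}
\sum_{F\in\cF}\dim C_k^F\ \leq\ c_4\vol(f^*L)\frac{k^n}{n!}+o(k^n).
\end{equation}

\noindent{\bf Step 3.} We distribute these conditions among the $B_j$.

Let $\cF_j=\{F\in\cF\ |\ \mult_FB_j>\frac1b\}$. Each $F$ belongs to at most $hb$ of these sets.
We claim that every nonzero $\tau\in T_k$ which lies in $T_k^F$ for all $F\in\cF_j$ satisfies
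\begin{equation}\label{contains}
\tfrac1k\dv(\tau)+f^*\Theta\geq B_j ,
\end{equation}
where $\dv(\tau)$ is the zero divisor of the section $\tau$.
Along the members of $\cF_j$ this is clear.
Let $F$ be another component of $B_j$, lying over $E\subset D$ with ramification index $e$.
The section $\tau$ is a root of its characteristic polynomial, whose $i$-th coefficient is a section of $ik(1-\eta)L$.
Hence $\tau$ vanishes along $F$ to order at least $ek(1-\eta)\sigma_E$, and the left side of \eqref{contains} has multiplicity at least $e\rho_E$ along $F$.
If $E\notin\cE$, then $\mult_FB_j\leq e\delta_E$. If $E\in\cE$, then $\mult_FB_j\leq\frac1b$.
In both cases \eqref{rho} gives the claim.

Since $\Theta\sim_\Q\eta L$, it follows from \eqref{contains} that
$$
h^0\big(X,k(f^*L-B_j)\big)\geq\dim T_k-\sum_{F\in\cF_j}\dim C_k^F .
$$
Let $J$ be the set of indices for which the conclusion of the theorem fails. Sum the last inequality over $j\in J$, use \eqref{total}, and let $k\to\infty$. We get
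$$
|J|\cdot\frac\varepsilon2\vol(f^*L)\ \leq\ \sum_{j\in J}\Big((1-\eta)^n\vol(f^*L)-\vol(f^*L-B_j)\Big)\ \leq\ hb\,c_4\vol(f^*L).
$$
Therefore $|J|\leq2hbc_4/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
Since $X$ is $\Q$-factorial, deleting components of $\Delta$ keeps the pair log canonical.
So we may assume that $\Delta=\sum_{j=1}^r\delta_jD_j$ and that no $K_X+\Delta-\delta_jD_j$ is big. We must bound $r$.

Let $Y\to X$ be a log resolution, and let $\Delta_Y$ be the birational transform of $\Delta$ plus the reduced exceptional divisor.
Then $K_Y+\Delta_Y$ is big.
Take $m$ from the theorem of Hacon--M\textsuperscript{c}Kernan--Xu for the set $I\cup\{1\}$, and put $\Delta^\flat=\frac1m\lfloor m\Delta_Y\rfloor$.
Let $B_j$ be the part of $\Delta^\flat$ supported on the birational transform of $D_j$.
The pushforward of $K_Y+\Delta^\flat-B_j$ is at most $K_X+\Delta-\delta_jD_j$. So $K_Y+\Delta^\flat-B_j$ is not big for any $j$.
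Theorem~\ref{estimate}, applied to $(Y,\Delta^\flat)$ with $f=\mathrm{id}$, $h=1$ and $\varepsilon=\frac12$, bounds $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{signatures}]
By Theorem~\ref{boundary}, we may assume that the number of components is bounded in terms of $n$.
Put $L=K_X+\sum(1-\frac1{e_i})D_i$.
The theorem of Hacon--M\textsuperscript{c}Kernan--Xu and \eqref{comparison} give an integer $c$, depending only on $n$, with $\sum D_i\preceq cL$.
Then $L-\frac1{2c}\sum D_i$ is big, and we can take $e_i'=\min\{e_i,2c\}$.
\end{proof}


\section{Quotients of varieties of general type}\label{quotients}

It remains to prove Theorems~\ref{main} and~\ref{classes} and Corollary~\ref{involutions}.
We begin by writing the condition for a form to descend in the terms of Theorem~\ref{estimate}.

\begin{say}[Descent of pluricanonical forms]\label{descent}
Let $X$ be of general type, and $G=\Bir(X)$.
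We may assume that $X$ is smooth and projective, and that the finite group $G$ acts regularly on it.
For a prime divisor $F$ over $X$, let $a(F)\geq1$ be its log discrepancy, and $I_F\subset G$ its inertia group. The group $I_F$ is cyclic.
For a subgroup $H\subset G$, put $e_H(F)=|H\cap I_F|$.

The divisor $K_X$ is the pullback of $K_{X/H}+\Delta_H$, where $\Delta_H$ is the branch divisor with its standard coefficients.
The image $F_H$ of $F$ has log discrepancy $a(F)/e_H(F)$ with respect to $(X/H,\Delta_H)$, and this pair is klt (see the proof of \cite[Proposition 5.20]{kollar_mori}).
Hence, by \cite[Proposition 2.36]{kollar_mori}, the $H$-invariant set
$$
\Sigma_H=\big\{F\ \big|\ a(F)<e_H(F)\big\}
$$
is finite. Its members satisfy $e_H(F)>1$.

An $H$-invariant $\tau\in H^0(X,kK_X)$ is a rational form on $X/H$, with
$$
a_{F_H}(\tau)=\frac{a_F(\tau)}{e_H(F)}\geq\frac{k\,a(F)}{e_H(F)} .
$$
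So $\tau$ is regular on a resolution of $X/H$ as soon as
\begin{equation}\label{descends}
a_F(\tau)\geq k\,e_H(F)\qquad\text{for all }F\in\Sigma_H .
\end{equation}

Choose a log resolution $Y$ of $(X/G,\Delta_G)$ on which the images of the members of all the sets $\Sigma_H$ are divisors.
Let $\Delta$ be the birational transform of $\Delta_G$ plus the reduced exceptional divisor, and put $L=K_Y+\Delta$.
Let $f:\tilde X\to Y$ be the normalization of $Y$ in $\C(X)$. By purity, $f$ is \'etale outside the support of $\Delta$.
The divisor $f^*L$ is the pullback of $K_X$ plus an effective divisor exceptional over $X$.
So $H^0(\tilde X,kf^*L)=H^0(X,kK_X)$ for $k$ sufficiently divisible, and $\vol(f^*L)=\vol(X)$.
The coefficients of $\Delta$ lie in the DCC set $\{1-\frac1e\ |\ e\geq2\}\cup\{1\}$.
Therefore $(Y,\Delta)$ satisfies the hypotheses of Theorem~\ref{estimate} for some $m\geq2$ depending only on $n$.

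Let $F\in\Sigma_H$ lie over $E\subset Y$. Then $E$ is a component of $\Delta$.
Put $e_E=|I_F|$. Put $\kappa_E=0$ if $E$ is exceptional over $X/G$, and $\kappa_E=1$ otherwise.
The coefficient of $F$ in $f^*\Delta$ is $e_E-\kappa_E$, and a section $\tau$ of $kf^*L$ vanishes along $F$ to order $a_F(\tau)-k\kappa_E$.
Define
$$
B_H=\sum_{F\in\Sigma_H}\big(e_H(F)-\kappa_{f(F)}\big)F .
$$
Then $0\leq B_H\leq f^*\Delta$, and sections of $k(f^*L-B_H)$ satisfy \eqref{descends}.
The divisor $f^*L-B_H$ is the pullback of a $\Q$-divisor on $\tilde X/H$. The sections of the multiples of the latter are the $H$-invariant sections. Hence
\begin{equation}\label{volume_quotient}
\vol(X/H)\ \geq\ \frac1{|H|}\vol(f^*L-B_H).
\end{equation}
\end{say}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the notation of \ref{descent}.
Fix a prime divisor $F$ on $\tilde X$.
The groups $H_j\cap I_F$ are subgroups of a cyclic group, and any two of them intersect trivially.
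So those numbers $e_{H_j}(F)$ that exceed $1$ are distinct, and they are at most $h$.
The coefficients of $\sum_jB_{H_j}$ are therefore at most $h^2$.
We conclude by Theorem~\ref{estimate} and \eqref{volume_quotient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{involutions}]
Apply Theorem~\ref{main} with $h=2$ and $\varepsilon=\frac12$.
The involutions in question form a union of conjugacy classes, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
Let $H_1,\dots,H_r$ be pairwise nonconjugate subgroups of prime orders $p_1,\dots,p_r$, none of them with quotient of general type.
In the notation of \ref{descent}, define divisors on $Y$ by
$$
B_j=\sum_E\frac{p_j-\kappa_E}{e_E}\,E,
$$
where $E$ runs over the images of the members of $\Sigma_{H_j}$.
Then $0\leq B_j\leq\Delta$ and $f^*B_j\geq B_{H_j}$.
By \eqref{volume_quotient}, no $L-B_j$ is big.

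The inertia groups over a given $E$ are conjugate cyclic groups of order $e_E$.
If $E$ appears in $B_j$, then $H_j$ is contained in one of them.
So the primes $p_j$ for which $E$ appears in $B_j$ are distinct divisors of $e_E$, and their sum is at most $e_E$.
Thus the coefficients of $\sum_jB_j$ are at most $1$.
Theorem~\ref{estimate}, applied to the identity of $Y$ with $h=1$ and $\varepsilon=\frac12$, bounds $r$ in terms of $n$.
\end{proof}

\end{document}
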